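\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheoremstyle{numbered}{\topsep}{\topsep}{}{0pt}{\bfseries}{}{5pt}
  {\thmnumber{#2}\thmnote{\normalfont\ \ {\sffamily(#3)}.}}
\theoremstyle{numbered}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\a}{\alpha}
\newcommand{\bd}[2]{\partial_{#1}^{#2}}
\newcommand{\cp}[1]{\mathbin{{\scriptstyle\#}_{#1}}}
\newcommand{\celto}{\Rightarrow}
\newcommand{\wto}{\rightsquigarrow}
\newcommand{\incl}{\hookrightarrow}
\newcommand{\un}{\varepsilon}
\newcommand{\cl}[1]{\mathrm{cl}\{#1\}}
\newcommand{\Mol}[1]{\mathit{Mol}/{#1}}
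\newcommand{\id}{\mathrm{id}}
\newcommand{\Fib}{\mathsf{S}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Ninf}{\mathbb{N}\cup\{\infty\}}

\title{Gray products, joins and $\omega$-equivalences\\ of diagrammatic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chanavat proved that the $(\infty,n)$-model structures on diagrammatic sets are
monoidal for the Gray product. She left open whether this product preserves
$\omega$-equivalences, and whether the model structures are monoidal for the
join. We answer both questions positively. In particular, we show that the weak
equivalences of the $(\infty,\infty)$-model structure are exactly the
$\omega$-equivalences, with no fibrancy hypothesis. We also prove her conjecture
that a regular directed complex is equivalent to the nerve of its
$\omega$-category of molecules, which computes both derived products on such
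nerves. Finally, we show that none of the model structures is monoidal for the
cartesian product, and that the Gray product of strict $\omega$-categories does
not preserve $\omega$-equivalences.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Higher categories carry three standard products: the cartesian product, the Gray
product $\otimes$ and the join $\star$. Given a model of higher categories, one
wants to know which of them respect equivalences, so that they can be computed on
any presentation. Here the model is that of \emph{diagrammatic sets}, the
presheaves on the category $\odot$ of atoms and cartesian maps. For each
$n\in\Ninf$, Chanavat and Hadzihasanovic \cite{CHmodel} constructed an
$(\infty,n)$-model structure on them, and the main theorem of \cite{Cgray} states
that it is monoidal for the Gray product. Thus $\otimes$ preserves weak
equivalences.

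Weak equivalences, however, are defined by mapping into fibrant objects. The
intrinsic notion is that of \emph{$\omega$-equivalence}, a morphism that is
essentially surjective on round diagrams of every type. The two notions were
known to agree between fibrant objects, but a Gray product of fibrant objects
need not be fibrant. Whether $\otimes$ preserves $\omega$-equivalences is asked in
the introduction of \cite{Cgray}. Our first result removes the fibrancy
hypothesis and answers the question (Theorems \ref{thm:weq} and \ref{thm:gray}).

\begin{thm*}
A morphism of diagrammatic sets is a weak equivalence in the
$(\infty,\infty)$-model structure if and only if it is an $\omega$-equivalence.
If $f$ and $g$ are $\omega$-equivalences, then so is $f\otimes g$.
\end{thm*}

\noindent We also describe the weak equivalences for finite $n$. The second
problem left open in \cite{Cgray} concerns the join (Theorem \ref{thm:join}).

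\begin{thm*}
For each $n\in\Ninf$, the $(\infty,n)$-model structure is monoidal for the join.
If $f$ and $g$ are $\omega$-equivalences, then so is $f\star g$.
\end{thm*}

\noindent One would then like to compute the derived products. Let $\Mol P$ be the
$\omega$-category of molecules over a regular directed complex $P$, and let $N$
be the diagrammatic nerve. The next statement (Theorem \ref{thm:nerve}) is the
second conjecture in the introduction of \cite{Cstricter}.

\begin{thm*}
For each regular directed complex $P$, the unit $P\to N\Mol P$ is an acyclic
cofibration in the $(\infty,\infty)$-model structure.
\end{thm*}

\noindent Hence the Gray product and the join of $N\Mol P$ and $N\Mol Q$ are
equivalent to $N\Mol{(P\otimes Q)}$ and $N\Mol{(P\star Q)}$, with no acyclicity
assumption on $P$ and $Q$. The two obvious further extensions are false
(Theorems \ref{thm:cart} and \ref{thm:strict}).

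\begin{thm*}
For no $n\in\Ninf$ is the $(\infty,n)$-model structure monoidal for the cartesian
product. The Gray product of two $\omega$-equivalences of strict
$\omega$-categories need not be an $\omega$-equivalence.
\end{thm*}

\noindent The second sentence answers a question of Ara and Lucas \cite{AL}. The
example behind the first contradicts a statement of \cite{CHhtpy}; see Remark
\ref{rmk:test}. We do not compare the diagrammatic products with those of the
standard models of $(\infty,n)$-categories. That would require a comparison of
the models themselves, which is conjectural \cite{Cpasting}.

\subsection*{Mapping cylinders}

The positive results rest on one observation: the mapping cylinder of any map of
regular directed complexes, cartesian or not, is a regular directed complex, and
it can be built by filling horns. This lets us construct degenerate cells one at
a time, without pulling subdivisions back along cartesian maps. It also replaces
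the non-cartesian map $P\otimes I\otimes Q\to P\star Q$, where $I$ is the arrow,
with a cospan of cartesian maps.

\subsection*{Earlier work}

The plan of deducing the first theorem from an explicit fibrant replacement is
proposed in \cite{Cgray}, where it is credited to unfinished work of
Hadzihasanovic. Our replacement is modelled on the free addition of composites
in \cite{CHsemi}. That article treats a variant of diagrammatic sets whose
degeneracies are restricted to cylindrical collapses, which are compatible with
subdivisions. Constructing degeneracies by filling horns is an idea from the
theory of semi-simplicial sets \cite{RS,Steimle}. The comparison of the join with
a quotient of $X\otimes I\otimes Y$ goes back to Joyal \cite{Joyal}. It is used
for strict $\omega$-categories in \cite{AL,HL} and established in the standard
model in \cite{GH}. Analogues of the third theorem in the standard models, for
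orientals or under acyclicity conditions, are in \cite{Maehara,Cpasting}.

\subsection*{Structure of the article}

Section \ref{sec:background} states the results that we use. Section
\ref{sec:cyl} constructs mapping cylinders. In Section \ref{sec:weq} we build the
fibrant replacement, characterise the weak equivalences, and treat the Gray
product. Section \ref{sec:join} treats the join, and Section \ref{sec:nerve} the
nerves of regular directed complexes. Section \ref{sec:counter} contains the two
counterexamples.

\section{Background}\label{sec:background}

\subsection{Regular directed complexes}

We follow the notation of \cite{Cgray}. The arrow is $I=\{0^-<1>0^+\}$, the
greatest element of an atom is $\top$, and $\bd n\a W$ is empty for $n<0$. The
symbols $\triangleright_k$ and $\triangleleft_k$ denote pasting at a submolecule
of a $k$-boundary.

\begin{dfn}[Maps and comaps]
An order-preserving function $f\colon P\to Q$ is \emph{final} if
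$\{x\mid f(x)\geq z\}$ is non-empty and connected for each $z\in Q$. Suppose that
$P$ and $Q$ are regular directed complexes. Then $f$ is a \emph{map} if, for all
$x,n,\a$, it restricts to a final surjection $\bd n\a x\to\bd n\a f(x)$. Maps are
closed and do not increase dimension. A map is \emph{cartesian} if each
$z\leq f(x)$ has a \emph{lift below $x$}, that is, an element over $z$ which is
greatest in $\{y\leq x\mid f(y)\leq z\}$. An order-preserving function
$c\colon P'\to P$ is a \emph{comap} if, for all $x,n,\a$, the set $c^{-1}\cl x$
is a molecule and $\bd n\a c^{-1}\cl x=c^{-1}\bd n\a x$.
\end{dfn}

\begin{prop}[\cite{Had}, Chapters 3, 4 and Sections 6.2, 6.3, 7.2]\label{prop:rdc}
Let $W$ be a molecule.
\begin{enumerate}
\item $W$ has no non-trivial automorphisms. Each $\bd n\a W$ is a molecule of
dimension $\min\{n,\dim W\}$, round if $W$ is. Boundaries and pastings of
molecules satisfy the axioms of strict $\omega$-categories.
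\item If $\dim W=k+1$, its $(k+1)$-dimensional elements can be ordered so that
\[W=(\cdots(\bd k-W\triangleleft_k\cl{x_1})\cdots)\triangleleft_k\cl{x_m},\]
and dually with $\triangleright_k$ and $\bd k+W$.
\item A map $w\colon W\to P$ factors, uniquely up to isomorphism, as a final map
$W\to Z$ followed by a local embedding $[w]\colon Z\to P$. Here $Z$ is a
molecule, each $\bd n\a W\to\bd n\a Z$ is a final surjection, and $w\mapsto[w]$
respects boundaries and pastings.
\item Let $c\colon P'\to P$ be a comap. On the closed subsets of $P$ that are
molecules, $c^{-1}$ preserves the property of being a molecule, dimension,
roundness, boundaries and pastings, hence also pastings at a submolecule.
\item For each molecule $W'$,
$\bd n\a(W\otimes W')=\bigcup_i\bd i\a W\times\bd{n-i}{(-)^i\a}W'$. In particular
\begin{equation}\label{eq:cylbd}
\bd n\a(I\otimes W)=\{0^\a\}\times\bd n\a W\ \cup\ I\times\bd{n-1}{-\a}W.
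\end{equation}
\end{enumerate}
\end{prop}

\subsection{Equivalences}

We use the following from \cite{CHhtpy}. Regular directed complexes and cartesian
maps embed fully faithfully in diagrammatic sets, and each is the colimit of its
atoms. Cartesian maps are closed under Gray products and joins. A surjective
cartesian map between atoms of equal dimension is an isomorphism. Every
monomorphism of diagrammatic sets is a transfinite composite of pushouts of
boundary inclusions $\partial U\incl U$ of atoms.

The \emph{equivalences} in a diagrammatic set form the largest set of round
diagrams such that each member $w\colon a\celto b$ admits round diagrams
$w^R,w^L\colon b\celto a$ and members $\un b\celto w^R\cp{}w$ and
$w\cp{}w^L\celto\un a$. Here $\un$ denotes units. We write $u\simeq v$ if there
is an equivalence $u\celto v$.

A \emph{context} is an operation on the pasting diagrams of a fixed type, composed
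of operations $u\triangleright_j-$ and $-\triangleleft_ju$ with $u$ round of
dimension $j+1$ \cite[3.13]{Cgray}. It is an \emph{$\mathcal A$-context} if each
$u$ lies in $\mathcal A$, and \emph{weakly invertible} if each $u$ is an
equivalence. It is \emph{round} if its shape is round, in which case it sends
round diagrams of the given type to round diagrams.

\begin{thm}[\cite{CHeq}; \cite{Cgray}, 2.43, 2.50, 2.51, 3.17]\label{thm:eqv}
Let $X$ be a diagrammatic set.
\begin{enumerate}
\item Degenerate round diagrams are equivalences. The relation $\simeq$ is an
equivalence relation and a congruence for top-dimensional pastings at
submolecules, and units are neutral up to $\simeq$. Equivalences are closed under
these pastings and under $\simeq$, have weak inverses $w^*$, and are preserved by
morphisms.
\item For a set $\mathcal A$ of round diagrams, write $u\celto_{\mathcal A}v$ if
some $h\colon u\celto v$ is a top-dimensional pasting at submolecules of
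equivalences and members of $\mathcal A$. This is a preorder, compatible with
pasting. If each $w\colon a\celto b$ in $\mathcal A$ admits $w^R,w^L$ with
$\un b\celto_{\mathcal A}w^R\cp{}w$ and $w\cp{}w^L\celto_{\mathcal A}\un a$, then
$\mathcal A$ consists of equivalences.
\item Each weakly invertible round context $\F$ admits a weakly invertible round
context $\F^*$ such that $\F\F^*b\simeq b$ for all round $b$ of the appropriate
type.
\end{enumerate}
\end{thm}

\noindent Call a pasting diagram $w$ of dimension $k+1$ \emph{layered} if it has the
form $(\cdots(\bd k-w\triangleleft_kw_1)\cdots)\triangleleft_kw_m$, where the
$w_i$ are equivalences of dimension $k+1$.

\begin{lem}\label{lem:layered}
A layered round diagram is an equivalence. In Theorem \ref{thm:eqv}(3), if $b$ is
an equivalence then so is $\F^*b$.
\end{lem}
\begin{proof}
If $w$ is layered and round, then
$w\simeq\un\bd k-w\cp{}w=(\cdots(\un\bd k-w\triangleleft_kw_1)\cdots)\triangleleft_kw_m$,
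which is a pasting of equivalences. Next, let $w$ be any layered diagram. Pasting
a $(k+1)$-dimensional equivalence to it adds a layer at one end. Pasting a diagram
of lower dimension enlarges $\bd k-w$ and leaves the layers unchanged. So if $b$
is an equivalence, the round diagram $\F^*b$ is layered.
\end{proof}

\subsection{Model structures}

\begin{dfn}[$\omega$-equivalence]
A morphism $f\colon X\to Y$ is an \emph{$\omega$-equivalence} if
\begin{enumerate}
\item for each $0$-cell $y$ of $Y$ there is a $0$-cell $x$ of $X$ with
$fx\simeq y$, and
\item for all parallel round diagrams $u,v$ in $X$ and each round diagram
$w\colon fu\celto fv$, there is a round diagram $w'\colon u\celto v$ with
$fw'\simeq w$.
\end{enumerate}
\end{dfn}

\noindent An \emph{$(\infty,n)$-category} is a diagrammatic set in which each round
diagram is equivalent to a cell and each cell of dimension $>n$ is an
equivalence. We write $\mathsf{Loc}$ for the localisation functor of
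\cite[4.10]{Cgray}, and $\tilde U$ for the localisation of an atom $U$ at its top
cell.

\begin{dfn}[Marked horn]
Let $U$ be an atom, $x\in\Delta^\a\top$, and let $\mathcal A$ be a marking of
$\Lambda=U\setminus\{\top,x\}$ such that the context determined by
$\cl x\sqsubseteq\bd{}\a U$ is an $\mathcal A$-context. The inclusion
$(\Lambda,\mathcal A)\incl(U,\mathcal A')$ is a \emph{marked horn}, where
$\mathcal A'=\mathcal A\cup\{\top,x\}$ if $\Delta^{-\a}\top\subseteq\mathcal A$,
and $\mathcal A'=\mathcal A\cup\{\top\}$ otherwise.
\end{dfn}

\begin{thm}[\cite{CHmodel}; \cite{Cgray}, 4.22, 4.24, 5.10]\label{thm:model}
Let $n\in\Ninf$.
\begin{enumerate}
\item In the $(\infty,n)$-model structure, the cofibrations are the
monomorphisms and the fibrant objects are the $(\infty,n)$-categories. The weak
equivalences between fibrant objects are the $\omega$-equivalences.
\item The inclusions $U\incl\tilde U$, for atoms of dimension $>n$, are acyclic.
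So are the inclusions of a round molecule $U$ into the localisation of
$U\celto\langle U\rangle$ at its top cell, where
$\langle U\rangle=(\bd{}-U\celto\bd{}+U)$.
\item Marked diagrammatic sets carry a coinductive $(\infty,n)$-model structure
whose cofibrations are the monomorphisms. It has a pseudo-generating set of
acyclic cofibrations made of the marked horns and of some morphisms that are
isomorphisms on underlying diagrammatic sets. The minimal marking $(-)^\flat$
preserves and reflects weak equivalences.
\item The $(\infty,n)$-model structure is monoidal for the Gray product.
\end{enumerate}
\end{thm}

\noindent In (1), \cite{CHmodel} defines $\omega$-equivalences using cells $w,w'$
in place of round diagrams. For $(\infty,n)$-categories this makes no difference.

\section{Mapping cylinders}\label{sec:cyl}

\subsection{The cylinder of a map}

\begin{dfn}[Mapping cylinder]
Let $p\colon P\to Q$ be a map. The poset $M_p$ is the disjoint union of
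$\{0,1\}\times P$ and $Q$. The subsets $(0,P)$ and $Q$ are closed, and are ordered
and oriented as $P$ and $Q$. For $W\subseteq P$ closed, put
\[M(W)=(0,W)\cup(1,W)\cup p(W).\]
The lower set of $(1,x)$ is $M(\cl x)$, its dimension is $\dim x+1$, and
\begin{align*}
\Delta^-(1,x)&=\{(0,x)\}\cup(1,\Delta^+x),\\
\Delta^+(1,x)&=(1,\Delta^-x)\cup\{p(x)\mid\dim p(x)=\dim x\}.
\end{align*}
We call the elements $(1,x)$ \emph{cylindrical}. The order-preserving function
$\pi\colon I\otimes P\to M_p$ sends $(0^-,x)$, $(1,x)$, $(0^+,x)$ to $(0,x)$,
$(1,x)$, $p(x)$.
\end{dfn}

\begin{dfn}[Matching]
A \emph{matching of dimension $d\geq1$} is a triple $(A,Z,p)$, where $A$ is an
atom of dimension $d$, $Z$ is a molecule of dimension $\leq d$, and
$p\colon\partial A\to Z$ is a map that restricts to a final surjection
$\bd n\a A\to\bd n\a Z$ for all $n<d$ and all $\a$. We glue a copy $(0,A)$ of $A$
to $M_p$ along $(0,\partial A)$ and consider the closed subsets
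\[D=(0,A)\cup M(\bd{}+A),\qquad E=M(\bd{}-A)\cup Z.\]
\end{dfn}

\noindent A surjective map $A\to Z$ of atoms, with $\dim A\geq1$, restricts to a
matching.

\begin{prop}\label{prop:cyl}
\begin{enumerate}
\item For each map $p\colon P\to Q$, the mapping cylinder $M_p$ is a regular
directed complex and $\pi$ is a map.
\item For each matching of dimension $d$, the subsets $D$ and $E$ are round
molecules of dimension $d$ whose intersection is their common boundary, and
\begin{align}
D&=(\cdots((0,A)\cp0M(\bd0+A))\cdots)\cp{d-1}M(\bd{d-1}+A),\label{eq:D}\\
E&=M(\bd{d-1}-A)\cp{d-1}(\cdots(M(\bd0-A)\cp0Z)\cdots).\label{eq:E}
\end{align}
Thus $C=(D\celto E)$ is an atom. If the matching comes from a surjective map of
atoms, then $C$ is the mapping cylinder of that map.
\end{enumerate}
\end{prop}
\begin{proof}
Statement (1) can be checked on the atoms of $P$, and is clear on points. Let
$d\geq1$ and assume (1) whenever $\dim P<d$. We prove (2) in dimension $d$, then
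(1) for atoms of dimension $d$.

Let $(A,Z,p)$ be a matching, and let $W=\bd k\beta A$ with $k<d$. We claim that
the map $\pi\colon I\otimes W\to M(W)$ is final. The preimage of the upper set of
$(t,y)$ has a least element. The preimage of the upper set of $z\in p(W)$ is
$\{0^+,1\}\times\{y\in W\mid p(y)\geq z\}$, which is connected. This proves the
claim. By Proposition \ref{prop:rdc}(3) and \eqref{eq:cylbd}, $M(W)$ is a molecule
of dimension $k+1$, and
\begin{equation}\label{eq:MW}
\bd n-M(W)=(0,\bd n-W)\cup M(\bd{n-1}+W),\qquad
\bd n+M(W)=p(\bd n+W)\cup M(\bd{n-1}-W).
\end{equation}

For $0\leq k\leq d$ put $D_k=(0,A)\cup M(\bd{k-1}+A)$ and
$E_k=M(\bd{k-1}-A)\cup Z$. Suppose inductively that $D_k$ and $E_k$ are given by
the first $k$ pastings in \eqref{eq:D} and \eqref{eq:E}. These are pastings with
molecules of dimension $\leq k$ at boundaries of dimension $<k$, so
\begin{equation}\label{eq:DkEk}
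\bd k\a D_k=(0,\bd k\a A)\cup M(\bd{k-1}+A),\qquad
\bd k\a E_k=M(\bd{k-1}-A)\cup\bd k\a Z.
\end{equation}
For $k<d$, comparison with \eqref{eq:MW} gives
\begin{gather*}
\bd k+D_k=D_k\cap M(\bd k+A)=\bd k-M(\bd k+A),\\
\bd k+M(\bd k-A)=M(\bd k-A)\cap E_k=\bd k-E_k.
\end{gather*}
Hence $D_{k+1}=D_k\cp kM(\bd k+A)$ and $E_{k+1}=M(\bd k-A)\cp kE_k$. This proves
\eqref{eq:D} and \eqref{eq:E}, so $D$ and $E$ are molecules of dimension $d$.

For $n\leq d$, put
\[B_n^-=(0,\bd n-A)\cup M(\bd{n-1}+A),\qquad B_n^+=\bd n+Z\cup M(\bd{n-1}-A),\]
so that $B_d^-=D$ and $B_d^+=E$. By \eqref{eq:D}--\eqref{eq:DkEk}, we have
$\bd n\a D=\bd n\a E=B_n^\a$ for $n<d$. Since $A$ is round, for all $n\leq d$,
\[B_n^-\cap B_n^+=(0,\bd{n-1}-A)\cup(1,\bd{n-2}{}A)\cup\bd{n-1}+Z
=B_{n-1}^-\cup B_{n-1}^+.\]
For $n<d$ this says that $D$ and $E$ are round. For $n=d$ it says that they meet
in their common boundary.

Now let $p\colon A\to Z$ be a surjective map of atoms. Then $M_p$ is $D\cup E$
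with the greatest element $(1,\top)$ added. The sets $\Delta^-(1,\top)$ and
$\Delta^+(1,\top)$ consist of the $d$-dimensional elements of $D$ and of $E$. So
$M_p=C$ is an atom, with $\bd n\a C=B_n^\a$ for $n\leq d$. By \eqref{eq:cylbd},
$\pi$ sends $\bd n\a(I\otimes A)$ onto $B_n^\a$. It remains to check finality at
an element $z\in Z$, since the other elements are treated as before. For $\a=-$,
the preimage of the upper set of $z$ is the connected set
$\{0^+,1\}\times\{y\in\bd{n-1}+A\mid p(y)\geq z\}$. For $\a=+$, each of its
elements lies above an element of the connected subset
$\{0^+\}\times\{y\in\bd n+A\mid p(y)\geq z\}$. So $\pi$ is a map.
\end{proof}

\begin{cor}\label{cor:context}
For each matching, $D$ is obtained from $(0,A)$, and $E$ from $Z$, by successively
pasting closures of cylindrical elements at submolecules.
\end{cor}
\begin{proof}
The $(k+1)$-dimensional elements of $M(\bd k\beta A)$ are cylindrical. Apply
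Proposition \ref{prop:rdc}(2) to each factor of \eqref{eq:D} and \eqref{eq:E}.
\end{proof}

\subsection{Functoriality}

\begin{lem}\label{lem:funct}
Let $p\colon P\to Q$ and $p'\colon P'\to Q'$ be maps, and let $f\colon P\to P'$
and $g\colon Q\to Q'$ be cartesian maps with $p'f=gp$. Suppose that $p$
\emph{preserves lifts}: if $\bar x$ is the lift of $x'\leq f(x)$ below $x$, then
$p(\bar x)$ is the lift of $p'(x')$ below $p(x)$. Then the induced function
$h\colon M_p\to M_{p'}$ is a cartesian map.

In particular, if $p$ is cartesian, so is the retraction $r\colon M_p\to Q$ that
sends $(t,x)$ to $p(x)$.
\end{lem}
\begin{proof}
On $(0,P)$ and $Q$, the function $h$ is $f$ and $g$. Let $e=(1,x)$, seen both in
$I\otimes P$ and in $M_p$. Both $\pi$ and $h\pi=\pi'(I\otimes f)$ are maps, so
$h(\bd n\a e)=\bd n\a h(e)$. For $z\in\bd n\a h(e)$, the set
$\{y\in\bd n\a e\mid h(y)\geq z\}$ is the image under $\pi$ of the corresponding
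connected set for $h\pi$. So $h$ is a map. The lift of $(t,x')$ below $e$ is
$(t,\bar x)$; for $t=1$ this uses that $p$ preserves lifts. The lift of
$z'\in Q'$ below $e$ is its lift below $p(x)$.

For the last statement, take $f=p$ and $g=p'=\id_Q$, and compose with the
projection $M_{\id}=I\otimes Q\to Q$.
\end{proof}

\section{Weak equivalences and Gray products}\label{sec:weq}

\subsection{Subdivided diagrams}

\begin{dfn}[Subdivided diagram]
Let $P$ be a regular directed complex and $X$ a diagrammatic set. A
\emph{subdivided diagram} $s$ of shape $P$ in $X$ is a comap $c\colon P'\to P$
together with a diagram $|s|\colon P'\to X$, up to isomorphism of $P'$. It
restricts to each closed subset $K\subseteq P$. We write $s_K$ for the diagram
$c^{-1}K\to X$, and $s_x$ for $s_{\cl x}$. A diagram is a subdivided diagram with
$c=\id$.
\end{dfn}

\begin{lem}\label{lem:subdiv}
\begin{enumerate}
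\item A family of subdivided diagrams on the atoms $\cl x$ of $P$, compatible with
restriction, glues uniquely to a subdivided diagram of shape $P$.
\item Let $x\in P$ be maximal with $\dim x>0$, let $s$ have shape
$P\setminus\{x\}$, and let $a\colon s_{\bd{}-x}\celto s_{\bd{}+x}$ be a round
diagram. Then $s$ extends to $P$ with $s_x=a$.
\item Let $s$ have as its shape a round molecule of dimension $d>0$. If $s_x$ is
an equivalence whenever $\dim x=d$, then $|s|$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Molecules are rigid, so the identifications between restrictions are unique,
and hence coherent. The conditions defining regular directed complexes, comaps
and diagrams can be checked in the pieces.

(2) By (1), assume $P=\cl x$. The shape of $a$ has boundary $c^{-1}\partial x$.
Sending its interior to $x$ extends $c$ to a comap.

(3) By Proposition \ref{prop:rdc}(2) and (4), $|s|$ is round and layered. Apply
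Lemma \ref{lem:layered}.
\end{proof}

\begin{lem}\label{lem:fill}
Let $(A,Z,p)$ be a matching of dimension $d$, with atom $C$. Let $x$ be either
$(0,\top)$ or, if $Z$ is an atom of dimension $d$, the greatest element of $Z$.
Let $s$ be a subdivided diagram of shape $C\setminus\{\top_C,x\}$ such that
$s_{(1,y)}$ is an equivalence for all $y\in\partial A$. Then $s$ extends to $C$ in
such a way that $|s|$ is an equivalence. If $\dim Z<d$, we can arrange that $s_x$
is an equivalence too.
\end{lem}
\begin{proof}
We treat $x=(0,\top)$; the other case exchanges $D$ and $E$. Each round diagram
$a\colon s_{\bd{}-x}\celto s_{\bd{}+x}$ extends $s$ to $\partial C$. By Corollary
\ref{cor:context} and Proposition \ref{prop:rdc}(4), we then have $s_D=\F a$, where
$\F$ is a round context built from the diagrams $s_{(1,y)}$. So $\F$ is weakly
invertible. The round diagram $s_E$ does not depend on $a$. Take $a=\F^*s_E$, and
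extend $s$ to $C$ by an equivalence $\F a\celto s_E$.

If $\dim Z<d$, the $d$-dimensional elements of $E$ are cylindrical. Then $s_E$ is
an equivalence by Lemma \ref{lem:subdiv}(3), and so is $a$ by Lemma
\ref{lem:layered}.
\end{proof}

\begin{dfn}[Weak morphism]
A \emph{weak morphism} $\varphi\colon K\wto X$ of diagrammatic sets assigns to
each cell $a\colon A\to K$ a subdivided diagram $\varphi(a)$ of shape $A$ in $X$.
We require that $\varphi$ commute with restriction along inclusions of atoms, and
that $|\varphi(a)|$ be an equivalence whenever $a$ is degenerate.
\end{dfn}

\noindent If $K$ is a regular directed complex, the values of $\varphi$ on the
inclusions of its atoms glue to an \emph{underlying} subdivided diagram of shape
$K$. The next result is the main step.

\begin{prop}\label{prop:extend}
Let $A$ be an atom and $\varphi\colon\partial A\wto X$ a weak morphism. Let $s$ be
a subdivided diagram of shape $A$ that extends the underlying subdivided diagram
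of $\varphi$. Then $\varphi$ extends to $A\wto X$ with $\varphi(\id_A)=s$.
\end{prop}
\begin{proof}
The cells of $A$ are the cartesian maps $p\colon V\to A$, and those of $\partial A$
are the non-surjective ones. Let $C_p$ be the mapping cylinder of $V\to p(V)$. For
$y\in V$ write $p_y$ for the restriction of $p$ to $\cl y$, so that
$\cl{(1,y)}=C_{p_y}$. We construct a subdivided diagram $s'$ of shape $A$ which
agrees with $s$ on $\partial A$, and for each $p$ a subdivided diagram $\psi(p)$
of shape $C_p$, such that
\begin{itemize}
\item $|\psi(p)|$ is an equivalence, and
\item $\psi(p)$ restricts to $\psi(p_y)$ on each $\cl{(1,y)}$, and agrees with
$s'$ on $p(V)$.
\end{itemize}

If $p$ is not surjective, the retraction $r\colon C_p\to p(V)\subseteq\partial A$
is a degenerate cell of $\partial A$ by Lemma \ref{lem:funct}. Put
$\psi(p)=\varphi(r)$. It satisfies both conditions and restricts to $\varphi(p)$
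on $(0,V)$.

Next, let $p=\id_A$. If $A$ is the point, take $s'=s$ and let $\psi(p)$ be its
unit. Otherwise, $s$ on $(0,A)$ and the $\psi(p_y)$ for $y\neq\top$ glue to a
subdivided diagram on $C_p$, minus its top and the top of $p(A)$. Lemma
\ref{lem:fill} extends it to $\psi(p)$. Let $s'$ be the restriction of $\psi(p)$
to $p(A)$.

The remaining $p$ are surjective with $\dim V>\dim A$, and we treat them by
induction on $\dim V$. The diagram $s'$ and the $\psi(p_y)$ for $y\neq\top$ glue to
a subdivided diagram on $C_p$, minus its top and $(0,\top)$. Lemma \ref{lem:fill}
extends it to $\psi(p)$, in such a way that $\psi(p)_{(0,\top)}$ is an
equivalence.

For every $p$, define $\varphi(p)$ to be the restriction of $\psi(p)$ to $(0,V)$.
This is the required weak morphism.
\end{proof}

\subsection{A fibrant replacement}

\begin{dfn}[The functor $\Fib$]
Let $\Fib X$ be the diagrammatic set whose cells of shape $A$ are the weak
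morphisms $A\wto X$. Cartesian maps act by precomposition. Evaluation at
identities gives a bijection between morphisms $K\to\Fib X$ and weak morphisms
$K\wto X$. Since morphisms preserve equivalences, $\Fib$ is a functor. Since
degenerate cells are equivalences, the identity of $X$ is a weak morphism, which
gives a natural transformation $\eta\colon X\to\Fib X$.

For a pasting diagram $w$ in $\Fib X$, we write $|w|$ for the pasting diagram in
$X$ given by its underlying subdivided diagram.
\end{dfn}

\noindent By Proposition \ref{prop:rdc}(4), $|-|$ preserves dimension, roundness,
boundaries and pastings. Moreover $|\eta u|=u$ and $|(\Fib f)w|=f|w|$. The
top-dimensional cells of a unit are degenerate, so $|\un u|$ is an equivalence for
round $u$, by Lemma \ref{lem:subdiv}(3). Finally, Lemma \ref{lem:subdiv}(2) and
Proposition \ref{prop:extend} give the following lifting property.
\begin{itemize}
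\item[(L)] If $u,v$ are parallel round diagrams in $\Fib X$ and
$a\colon|u|\celto|v|$ is a round diagram in $X$, then there is a cell
$w\colon u\celto v$ with $|w|=a$.
\end{itemize}

\begin{lem}\label{lem:reflect}
A round diagram $w$ in $\Fib X$ is an equivalence if and only if $|w|$ is one.
Parallel round diagrams $u,v$ in $\Fib X$ satisfy $u\simeq v$ if and only if
$|u|\simeq|v|$.
\end{lem}
\begin{proof}
Let $w\colon a\celto b$, and consider the equivalences $e_a=|\un a|$ and
$e_b=|\un b|$.

Let $\mathcal A$ be the image under $|-|$ of the equivalences of $\Fib X$. If $w$
is an equivalence, applying $|-|$ to its witnesses gives
\[\un|b|\simeq e_b^*\cp{}e_b\celto_{\mathcal A}(e_b^*\cp{}|w^R|)\cp{}|w|,\qquad
|w|\cp{}(|w^L|\cp{}e_a^*)\celto_{\mathcal A}e_a\cp{}e_a^*\simeq\un|a|.\]
By Theorem \ref{thm:eqv}(2), $\mathcal A$ consists of equivalences.

Conversely, let $\mathcal B$ be the set of round $w$ such that $|w|$ is an
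equivalence. For $w\in\mathcal B$, use (L) to choose $w^R,w^L\colon b\celto a$ with
$|w^R|=e_b\cp{}|w|^*$ and $|w^L|=|w|^*\cp{}e_a$. Then
$|\un b|\simeq|w^R\cp{}w|$ and $|w\cp{}w^L|\simeq|\un a|$. By (L), these two
equivalences lift to members of $\mathcal B$. So $\mathcal B$ consists of
equivalences.

The second statement follows from the first and (L).
\end{proof}

\begin{prop}\label{prop:S}
For each $X$, the diagrammatic set $\Fib X$ is an $(\infty,\infty)$-category and
$\eta_X$ is an $\omega$-equivalence. A morphism $f$ is an $\omega$-equivalence if
and only if $\Fib f$ is one.
\end{prop}
\begin{proof}
We use Lemma \ref{lem:reflect} throughout. If $w$ is a round diagram of positive
dimension in $\Fib X$, then (L) gives a parallel cell $w'$ with $|w'|=|w|$, so
$w'\simeq w$. Thus $\Fib X$ is an $(\infty,\infty)$-category. If $w$ is a $0$-cell
or has type $\eta u\celto\eta v$, then $\eta|w|\simeq w$. Thus $\eta_X$ is an
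$\omega$-equivalence.

Suppose that $f$ is an $\omega$-equivalence, and let
$w\colon(\Fib f)u\celto(\Fib f)v$ be round. Choose $a\colon|u|\celto|v|$ with
$fa\simeq|w|$, and lift it by (L) to $w'\colon u\celto v$. Then
$(\Fib f)w'\simeq w$. Conversely, suppose that $\Fib f$ is an $\omega$-equivalence,
and let $a\colon fu\celto fv$ be round. Choose $w\colon\eta u\celto\eta v$ with
$(\Fib f)w\simeq\eta a$. Then $f|w|\simeq a$. The same arguments apply to
$0$-cells, on which $\eta$ is a bijection.
\end{proof}

\subsection{Preservation of \texorpdfstring{$\omega$}{omega}-equivalences}

For finite $n$, let $\mathsf L_nX$ be the localisation of $X$ at all its cells of
dimension $>n$. Put $\mathsf L_\infty X=X$.

\begin{thm}\label{thm:weq}
Let $n\in\Ninf$. The natural morphism $X\to\Fib\mathsf L_nX$ is a fibrant
replacement in the $(\infty,n)$-model structure. A morphism $f$ is a weak
equivalence if and only if $\mathsf L_nf$ is an $\omega$-equivalence.
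\end{thm}
\begin{proof}
First let $n=\infty$. By Proposition \ref{prop:S} and Theorem \ref{thm:model}(1),
$\Fib$ sends $\omega$-equivalences to weak equivalences, and $\eta_Z$ is a weak
equivalence when $Z$ is fibrant.

Factor the codiagonal of $X$ as a monomorphism followed by an acyclic fibration
$\sigma$. Since $\sigma$ has the right lifting property against all monomorphisms,
it is an $\omega$-equivalence. So $\Fib\sigma$ is a weak equivalence. Any two
homotopic morphisms from $X$ to a fibrant $Z$ are homotopic through this cylinder,
so their images under $\Fib$ are equal in the homotopy category.

We show that $\eta_X^*\colon[\Fib X,Z]\to[X,Z]$ is bijective for each fibrant $Z$,
which implies that $\eta_X$ is a weak equivalence. We compute in the homotopy
category. A morphism $g\colon X\to Z$ equals
$\eta_Z^{-1}\circ\Fib g\circ\eta_X$, so $\eta_X^*$ is surjective. Let
$g,g'\colon\Fib X\to Z$ satisfy $g\eta_X=g'\eta_X$. Then
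$\Fib g\circ\Fib\eta_X=\Fib g'\circ\Fib\eta_X$. As $\eta_X$ is an
$\omega$-equivalence, $\Fib\eta_X$ is invertible, so $\Fib g=\Fib g'$. Hence
$\eta_Zg=\eta_Zg'$ by naturality, and $g=g'$.

Now let $n$ be finite. The inclusion $X\incl\mathsf L_nX$ is a pushout of a
coproduct of inclusions $U\incl\tilde U$ with $\dim U>n$, so it is acyclic. The
morphism $\eta$ remains a weak equivalence, because the $(\infty,n)$-model
structure has the same cofibrations and fewer fibrant objects. The non-degenerate
cells adjoined by the localisation are inverses and witnesses of invertibility,
so all cells of dimension $>n$ in $\mathsf L_nX$ are equivalences. By Lemma
\ref{lem:subdiv}(3), so are all round diagrams of dimension $>n$. By Lemma
\ref{lem:reflect}, $\Fib\mathsf L_nX$ is an $(\infty,n)$-category.

In both cases, $f$ is a weak equivalence if and only if $\Fib\mathsf L_nf$ is an
$\omega$-equivalence. By Proposition \ref{prop:S}, this holds if and only if
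$\mathsf L_nf$ is one.
\end{proof}

\begin{thm}\label{thm:gray}
The Gray product of two $\omega$-equivalences of diagrammatic sets is an
$\omega$-equivalence.
\end{thm}
\begin{proof}
Every object is cofibrant. By Theorem \ref{thm:model}(4) and Ken Brown's lemma,
$\otimes$ preserves weak equivalences in each variable. Apply Theorem
\ref{thm:weq} with $n=\infty$.
\end{proof}

\section{The model structures are monoidal for the join}\label{sec:join}

\subsection{Joins of regular directed complexes}

\begin{dfn}[Join]
Let $P,Q$ be regular directed complexes, and let $P_\bot$ be $P$ with a least
element adjoined. The \emph{join} $P\star Q$ has underlying poset
$(P_\bot\times Q_\bot)\setminus\{(\bot,\bot)\}$. Its elements are written $x$, $y$
and $x\star y$, for $x\in P$ and $y\in Q$. The closed subsets $P$ and $Q$ keep
their orientations. With $i=\dim x$, the set $\Delta^\a(x\star y)$ consists of
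\begin{itemize}
\item $x'\star y$ for $x'\in\Delta^\a x$, and $x\star y'$ for
$y'\in\Delta^{(-)^{i+1}\a}y$;
\item $y$, if $i=0$ and $\a=+$; and $x$, if $\dim y=0$ and $\a=(-)^{i+1}$.
\end{itemize}
This is a regular directed complex, and an atom if $P$ and $Q$ are atoms
\cite[Section 7.4]{Had}.
\end{dfn}

\noindent Let $q\colon P\otimes I\otimes Q\to P\star Q$ send $(x,0^-,y)$, $(x,1,y)$,
$(x,0^+,y)$ to $x$, $x\star y$, $y$. It is order-preserving and closed.

\begin{lem}\label{lem:q}
The function $q$ is a map. For cartesian maps $f$ and $g$, it intertwines
$f\otimes I\otimes g$ with $f\star g$ and preserves lifts.
\end{lem}
\begin{proof}
The second statement holds because lifts are computed componentwise on both
sides. On the closure of $(x,0^\pm,y)$, the function $q$ is a projection, hence a
map. It remains to consider the top of $T=U\otimes I\otimes V$ for atoms $U,V$,
and $n<\dim T$.

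For an atom $W$, the boundary $\bd n\a W$ with $n\leq\dim W$ is the closure of the
set $\Delta_n^\a W$ of $n$-dimensional elements that are not $(-\a)$-faces of any
element. Reading off the orientations, $\Delta_n^\a T$ consists of
\begin{itemize}
\item[(a)] $(x,1,y)$ with $x\in\Delta_i^\a U$, $y\in\Delta_j^{(-)^{i+1}\a}V$ and
$i+j+1=n$;
\item[(b)] $(x,0^\beta,y)$ with $x\in\Delta_i^\a U$, $\beta=(-)^i\a$,
$y\in\Delta_j^\beta V$ and $i+j=n$.
\end{itemize}
Likewise, $\Delta_n^\a(U\star V)$ consists of the images of the elements (a), of
$\Delta_n^\a U$ if $\a=(-)^{n+1}$, and of $\Delta_n^+V$ if $\a=+$. The last two sets
are the images of the elements (b) with $\beta=-$, $j=0$, and with $\beta=+$,
$i=0$, respectively. If $\beta=-$ and $j>0$, the image $x$ lies below $x\star y'$
for any $y'\in\Delta_{j-1}^{(-)^{i+1}\a}V$. If $\beta=+$ and $i>0$, the image $y$
lies below $x'\star y$ for any $x'\in\Delta_{i-1}^\a U$. Both upper bounds are
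images of elements (a). Hence $q(\bd n\a T)=\bd n\a(U\star V)$.

Since $q$ is closed, finality follows once the fibres of $q$ in $\bd n\a T$ are
connected. By Proposition \ref{prop:rdc}(5), with $\beta=(-)^i\a$,
\[\bd n\a T=\bigcup_i\bd i\a U\times
\bigl(\{0^\beta\}\times\bd{n-i}\beta V\ \cup\ I\times\bd{n-i-1}{-\beta}V\bigr).\]
The fibre over $x\star y$ is a point. The fibre over $x\in U$ is a union of copies
of sets $\bd j-V$, and the fibre over $y\in V$ is a union of copies of sets
$\bd i\a U$. These are nested unions of molecules, so they are connected.
\end{proof}

\subsection{Joins of diagrammatic sets}

\begin{dfn}[Extension to diagrammatic sets]
Let $\odot_+$ be the category of atoms together with the empty complex. A functor
$F$ from $\odot_+\times\odot_+$ to a cocomplete category extends to diagrammatic
sets by
\[F(X,Y)=\operatorname*{colim}_{U\to X,\ V\to Y}F(U,V)\qquad(U,V\in\odot_+).\]
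The extension preserves connected colimits in each variable. The \emph{join}
$X\star Y$ is the extension of the join of atoms, that is, its Day convolution
over $\odot_+$. Its unit is $\varnothing$.
\end{dfn}

\noindent Let $X\diamond Y$ be the pushout of the inclusion
$X\otimes\partial I\otimes Y\incl X\otimes I\otimes Y$ along the projections
$X\otimes\{0^-\}\otimes Y\to X$ and $X\otimes\{0^+\}\otimes Y\to Y$.

\begin{prop}\label{prop:zigzag}
There is a cospan
$(X\diamond Y)^\flat\to\mathsf J(X,Y)\leftarrow(X\star Y)^\flat$, natural in $X$ and
$Y$, of acyclic cofibrations in the coinductive $(\infty,n)$-model structure.
\end{prop}
\begin{proof}
For regular directed complexes $P,Q$, let $\M(P,Q)$ be $M_q$ with its cylindrical
elements marked. Let $\M^0(P,Q)$ be the closed subset formed by the mapping
cylinders of $P\otimes\{0^-\}\otimes Q\to P$ and $P\otimes\{0^+\}\otimes Q\to Q$,
and put
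\[\M^-(P,Q)=\M^0(P,Q)\cup(0,P\otimes I\otimes Q),\qquad
\M^+(P,Q)=\M^0(P,Q)\cup(P\star Q).\]
All carry the induced marking. By Lemmas \ref{lem:funct} and \ref{lem:q}, these are
functors of cartesian maps. They respect markings, because cylindrical elements go
to cylindrical elements. The retractions of Lemma \ref{lem:funct} make all marked
cells degenerate, so they give a natural morphism
$r\colon\M^0(P,Q)\to(P\amalg Q)^\flat$.

Restrict these data to $\odot_+$ and extend them to diagrammatic sets. This does
not change the values on regular directed complexes. Indeed, each element of
$\M(P,Q)$ lies in $\M(\cl x,\cl y)$ for a least pair
$(x,y)\in P_\bot\times Q_\bot$, where $\cl\bot=\varnothing$. So $\M(P,Q)$ is the
colimit of these subcomplexes, and similarly for $\M^0$, $\M^\pm$ and $\star$.

We claim that $\theta\colon\M^\a(X,Y)\to\M(X,Y)$ is an acyclic cofibration for both
signs $\a$. It is an isomorphism if $X$ or $Y$ is empty. Build $X$ and $Y$ from
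$\varnothing$ by attaching atoms along their boundaries. Both functors preserve
pushouts and transfinite compositions in each variable, so $\theta$ is a
transfinite composite of pushouts of the inclusions
\[\M^\a(U,V)\cup\M(\partial U,V)\cup\M(U,\partial V)\incl\M(U,V),\]
for atoms $U,V$. The codomain is the atom $C$ of the surjective map
$q\colon U\otimes I\otimes V\to U\star V$. The domain omits exactly $\top_C$ and one
of its faces, namely $\top\star\top$ if $\a=-$, and $(0,\top)$ if $\a=+$. These two
faces are unmarked and lie on opposite sides of $C$. By Corollary
\ref{cor:context}, the inclusion is therefore a marked horn. This proves the
claim.

Let $\mathsf J(X,Y)$ be the pushout of $\M^0(X,Y)\to\M(X,Y)$ along $r$. Now
$\M^-(X,Y)$ is obtained by gluing $(X\otimes I\otimes Y)^\flat$ to $\M^0(X,Y)$
along $(X\otimes\partial I\otimes Y)^\flat$. Likewise $\M^+(X,Y)$ is obtained by
gluing $(X\star Y)^\flat$ along $(X\amalg Y)^\flat$. Both facts hold on $\odot_+$
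and pass to colimits. So the pushouts of $\M^-(X,Y)$ and $\M^+(X,Y)$ along $r$ are
$(X\diamond Y)^\flat$ and $(X\star Y)^\flat$. The required cospan consists of the
pushouts of the two morphisms $\theta$.
\end{proof}

\noindent Following \cite{AL}, being monoidal for the join means satisfying the
pushout-product axiom. The unit axiom is automatic, since $\varnothing$ is
cofibrant.

\begin{thm}\label{thm:join}
For each $n\in\Ninf$, the $(\infty,n)$-model structure is monoidal for the join,
and the join preserves weak equivalences in each variable. The join of two
$\omega$-equivalences is an $\omega$-equivalence.
\end{thm}
\begin{proof}
By Theorem \ref{thm:model}(4), the three terms of the pushout defining
$X\diamond Y$ preserve weak equivalences in each variable. It is a pushout of
cofibrant objects along a cofibration, so $\diamond$ preserves weak equivalences by
the gluing lemma. By Proposition \ref{prop:zigzag} and Theorem \ref{thm:model}(3),
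so does $\star$. The last statement now follows from Theorem \ref{thm:weq}.

The pushout-product of $\partial U\incl U$ and $\partial V\incl V$ is
$\partial(U\star V)\incl U\star V$. Attaching cells, we find that the
pushout-product of any two monomorphisms $i\colon X\to X'$ and $j\colon Y\to Y'$ is
a monomorphism. In particular $X\star j$ is one, being a pushout of $j$ followed by
the pushout-product of $\varnothing\to X$ and $j$. If $j$ is acyclic, then
$X\star j$ and $X'\star j$ are acyclic cofibrations. By stability under pushouts
and two-out-of-three, the pushout-product of $i$ and $j$ is acyclic. The case where
$i$ is acyclic is symmetric.
\end{proof}

\noindent The functors $-\star Y$ and $Y\star-$, with values in diagrammatic sets
under $Y$, preserve colimits. Their right adjoints define the \emph{slices} over
and under a morphism $Y\to Z$. By the theorem they are right Quillen, which gives
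the following.

\begin{cor}
The slices of an $(\infty,n)$-category $Z$ over and under any morphism $Y\to Z$ are
$(\infty,n)$-categories.
\end{cor}

\section{Products of nerves}\label{sec:nerve}

\subsection{Realising molecules by round diagrams}

Fix a regular directed complex $P$. The cells of the $\omega$-category $\Mol P$ are
the local embeddings of molecules into $P$, up to isomorphism. We identify a cell
with its identities. By Proposition \ref{prop:rdc}(3), each pasting diagram $w$ in
$P$ determines a cell $[w]$, of dimension at most $\dim w$.

\begin{lem}\label{lem:invariant}
If $u\simeq v$ in $P$, then $[u]=[v]$.
\end{lem}
\begin{proof}
Let $e\colon u\celto v$ be an equivalence of dimension $m$, and take a round
diagram $h\colon e\cp{}e^L\celto\un u$. Then $\bd m+[h]=[\un u]=[u]$ has dimension
$<m$. By Proposition \ref{prop:rdc}(1), so has $[h]$. Hence
$\bd m-[h]=[e]\cp{m-1}[e^L]$ has dimension $<m$, and so has $[e]$. Thus $[e]$
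equals both its $(m-1)$-boundaries, which are $[u]$ and $[v]$.
\end{proof}

\begin{lem}\label{lem:realise}
Let $u,v$ be parallel round diagrams of dimension $k$ in $P$. Let
$z\colon Z\to P$ be a cell of $\Mol P$ of dimension $\leq k+1$, with
$\bd k-z=[u]$ and $\bd k+z=[v]$. Then there is a round diagram
$a\colon u\celto v$ in $P$ with $[a]=z$.
\end{lem}
\begin{proof}
Let $U,V$ be the shapes of $u,v$, and let $A=(U\celto V)$. The diagrams $u$ and $v$
factor through final maps $U\to\bd k-Z$ and $V\to\bd k+Z$. These agree on the
common boundary, by uniqueness in Proposition \ref{prop:rdc}(3) and rigidity. They
give a matching $(A,Z,p)$. The map $p$ is cartesian, because $zp$ is cartesian and
$z$ is a local embedding.

By Lemma \ref{lem:funct}, $s=zr\colon M_p\to P$ is a diagram. Each $s_{(1,y)}$ is
degenerate, hence an equivalence. Extend $s$ to $C$ by Lemma \ref{lem:fill}, and
let $a=s_{(0,\top)}$. Then $a\colon u\celto v$ and $s_D\simeq s_E$. The restriction
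of $s$ to $M(\bd j\beta A)$ factors through $\bd j\beta Z$, so its class is an
identity for $\cp j$. By \eqref{eq:D}, \eqref{eq:E} and Lemma \ref{lem:invariant},
$[a]=[s_D]=[s_E]=z$.
\end{proof}

\subsection{The unit of the nerve}

We use the following from \cite{Cstricter}. The $\omega$-category $\Mol P$ is
\emph{stricter}. For a regular directed complex $W$, the diagrams $W\to N\Mol P$
are the strict functors $\Mol W\to\Mol P$. For an atom $A$, the stricter
$\omega$-category $\Mol A$ is obtained from $\Mol{\partial A}$ by freely attaching
one cell.

\begin{thm}\label{thm:nerve}
The unit $\nu\colon P\to N\Mol P$ is an $\omega$-equivalence, and an acyclic
cofibration in the $(\infty,\infty)$-model structure.
\end{thm}
\begin{proof}
For a pasting diagram $w\colon W\to N\Mol P$, let $[w]$ be the value of the
corresponding functor on $\id_W$. This respects boundaries and pastings, and
$[\un w]=[w]$ and $[\nu a]=[a]$. The freeness recalled above gives the following.
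\begin{itemize}
\item[(N)] Let $u,v$ be parallel round diagrams of dimension $k$ in $N\Mol P$. Each
cell $z$ of dimension $\leq k+1$ with $k$-boundaries $[u]$ and $[v]$ equals $[w]$
for some cell $w\colon u\celto v$.
\end{itemize}
Let $\mathcal A$ be the set of round diagrams $w$ with $\dim[w]<\dim w$. If
$w\colon a\celto b$ is in $\mathcal A$, then $[a]=[w]=[b]$. By (N), there are cells
$w'\colon b\celto a$, $\un b\celto w'\cp{}w$ and $w\cp{}w'\celto\un a$, all of class
$[w]$. The last two lie in $\mathcal A$, so $\mathcal A$ consists of equivalences.
By (N) again, parallel round diagrams of the same class are equivalent.

The unit is bijective on $0$-cells. If $w\colon\nu u\celto\nu v$ is round, Lemma
\ref{lem:realise} gives $a\colon u\celto v$ with $[a]=[w]$, so $\nu a\simeq w$. Thus
$\nu$ is an $\omega$-equivalence, hence a weak equivalence by Theorem
\ref{thm:weq}. It is a monomorphism, because a cartesian map is determined by the
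images of atoms.
\end{proof}

\noindent Combining this with Theorems \ref{thm:gray} and \ref{thm:join}, we obtain
the derived products.

\begin{cor}
Let $P,Q$ be regular directed complexes, and let $\bullet$ be $\otimes$ or $\star$.
Both morphisms in the span
\[N\Mol P\bullet N\Mol Q\longleftarrow P\bullet Q\longrightarrow N\Mol{(P\bullet Q)}\]
are $\omega$-equivalences.
\end{cor}

\section{Two counterexamples}\label{sec:counter}

\subsection{The cartesian product}

Consider the normalised chain complex of a diagrammatic set, over $\mathbb F_2$. Its
basis is the set of non-degenerate cells, and the differential of a cell is the sum
of its non-degenerate faces. This is the colimit-preserving extension of the
cellular chains of atoms \cite[Section 11.1]{Had}, and it preserves monomorphisms.
It sends each horn to a quasi-isomorphism, since the quotient complex has two
generators, one the differential of the other. By Theorem \ref{thm:model}(3) and
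\cite[Lemma 1.18]{Cgray}, the acyclic cofibrations of every $(\infty,n)$-model
structure induce isomorphisms on homology.

Let $V$ be the pentagon, that is, the $2$-dimensional atom with four input edges and
one output edge.

\begin{lem}\label{lem:pentagon}
Let $p\colon W\to V$ be a surjective cartesian map from a $3$-dimensional atom. Then
exactly two faces of $W$ have five edges, and $p$ maps both isomorphically onto
$V$.
\end{lem}
\begin{proof}
By finality, exactly one input face and one output face are sent to the top of $V$.
Both are mapped isomorphically onto $V$. For $z\in V$, let $w_z$ be the lift of $z$
below $\top_W$. If $b$ is a vertex of an edge $e$, then $w_b<w_e<\top_W$, so
$\dim w_b\leq1$. Hence any other face $y$ of $W$ is sent to an edge $e$, with
vertices $b$ and $b'$. By finality, exactly one input edge and one output edge of
$y$ are sent to $e$. Any other edge of $y$ is $w_b$ or $w_{b'}$. So $y$ has at most
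four edges.
\end{proof}

\begin{thm}\label{thm:cart}
There is a morphism $j$ such that, for every $n\in\Ninf$, $j$ is an acyclic
cofibration in the $(\infty,n)$-model structure and $j\times V$ is not a weak
equivalence.
\end{thm}
\begin{proof}
Let $U$ be a round molecule made of three triangles $(I\cp0I)\celto I$, with
$\langle U\rangle=V$. Let $K$ be the localisation of $U\celto V$ at its top cell.
The inclusion $j\colon U\incl K$ is acyclic by Theorem \ref{thm:model}(2). Write
$v\colon V\to K$ for the pentagon of $K$, and let $\delta$ be the non-degenerate
cell $(v,\id_V)$ of $K\times V$. Let $\phi$ be the $2$-cochain that is $1$ on
$\delta$ and $0$ on all other cells. It vanishes on $U\times V$, so it suffices to
show that $\phi$ is a cocycle with non-zero class.

Let $(a,p)\colon W\to K\times V$ be a $3$-cell with $\delta$ as a face. Then $p$ is
surjective, so $W$ has two pentagonal faces. The non-degenerate $3$-cells of $K$
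have shape $U\celto V$ or $V\celto U$, with only one pentagonal face. So $a$ is
degenerate. As $v$ is one of its faces, $a=vp'$ for a surjective cartesian map
$p'\colon W\to V$. By Lemma \ref{lem:pentagon} for $p$ and $p'$, and by rigidity,
exactly two faces of $(a,p)$ are equal to $\delta$. Hence $\phi$ is a cocycle.

We now find a cycle on which $\phi$ is $1$. We work in $V\times V\subseteq K\times V$,
where $\delta$ is the diagonal. The triangle has two cartesian maps onto $I$, each
collapsing one input edge. For each edge $e\colon e^-\to e^+$ of $V$, they give a
triangle $t_e$ with edges $(e,e^-)$, $(e^+,e)$ and $(e,e)$. The differential of
$\delta+\sum_et_e$ is then the image of the $1$-cycle
$\sum_e(e\otimes e^-+e^+\otimes e)$ under the morphism $V\otimes V\to V\times V$
given by the projections. Since $V\otimes V$ is a ball, this $1$-cycle bounds a
$2$-chain. Let $c$ be the image of that chain. No $2$-cell of $V\otimes V$ is sent
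to $\delta$, since the pentagons of $V\otimes V$ have a constant projection. So
$\delta+\sum_et_e+c$ is a cycle on which $\phi$ is $1$.
\end{proof}

\begin{rmk}\label{rmk:test}
The proof shows that $H_2(V\times V;\mathbb F_2)\neq0$, although $V\otimes V$ is a
ball. This contradicts the assertion, in the arXiv version of \cite{CHhtpy}, that
$\odot$ is a \emph{strict} test category, so that Gray and cartesian products agree
up to homotopy. The example does not bear on $\odot$ being a test category, and we
have not used the assertion. The same phenomenon is familiar for cubical sets
without connections.
\end{rmk}

\subsection{Strict \texorpdfstring{$\omega$}{omega}-categories}

For a chain complex $K$ of abelian groups concentrated in degrees $\geq2$, let $BK$
be the associated strict $\omega$-groupoid. It is classical that $B$ is an
equivalence onto the strict $\omega$-groupoids with a single $0$-cell and a single
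$1$-cell, under which quasi-isomorphisms correspond to $\omega$-equivalences. The
linearisation of $BK$ is $\mathbb Z[0]\oplus K$. We also use three facts about the
strict Gray product, from \cite[Appendix A]{AM} and \cite{AL}:
\begin{itemize}
\item linearisation sends it to the tensor product of chain complexes;
\item it is generated under composition by the cells $x\otimes y$, and
$x\otimes y$ is an identity if $x$ or $y$ is one;
\item the Gray product of two strict $\omega$-groupoids is a strict
$\omega$-groupoid.
\end{itemize}

\begin{thm}\label{thm:strict}
There are an $\omega$-equivalence $f$ of strict $\omega$-categories and a strict
$\omega$-category $Y$ such that $f\otimes Y$ is not an $\omega$-equivalence.
\end{thm}
\begin{proof}
By the last two facts, $BK\otimes BL$ is a strict $\omega$-groupoid with a single
$0$-cell and a single $1$-cell. By the first, it is naturally isomorphic to
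$B(K\oplus L\oplus(K\otimes L))$. Let $K$ be $\mathbb Z\xrightarrow{2}\mathbb Z$ in
degrees $3$ and $2$, and let $L$ be $\mathbb Z/2$ in degree $2$. The quotient
$K\to L$ is a quasi-isomorphism, so $f\colon BK\to BL$ is an $\omega$-equivalence.
But $H_5(K\otimes L)=\mathbb Z/2$ and $H_5(L\otimes L)=0$, so $f\otimes BL$ is not
one.
\end{proof}

\end{document}
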